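\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\newcommand{\bG}{\mathbf G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}

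\begin{document}

\title[Locally quadratic twists]{The local-global principle for quadratic twists:\\ all dimensions and sharp densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pairs $(k,g)$ for which two $g$-dimensional abelian varieties over the number field $k$ must be quadratic twists as soon as almost all their reductions are. In every odd dimension we describe all counterexamples, and deduce that none of them is simple. We also show that ``almost all'' can be replaced by an explicit density. For $g=1,2,3$ the optimal densities are $3/4$, $7/8$ and $31/32$. This extends a theorem of Fit\'e and corrects it for $g=3$, where there is exactly one family of exceptions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Consider abelian varieties $A$ and $A'$ of the same dimension $g\geq 1$ over a number field $k$. They are \emph{quadratic twists} if $A'$ is $k$-isogenous to the twist $A_\chi$ of $A$ by some character $\chi\colon G_k\to\{\pm1\}$. For a prime $\p$ of good reduction put $L_\p(A,z)=\det(1-z\Fr_\p\mid V_\ell(A))$. The two varieties are \emph{locally quadratic twists at $\p$} if $L_\p(A',z)=L_\p(A,\pm z)$ for some choice of sign. The set of such primes has a density (Lemma~\ref{lem:density}), which we denote by $\delta(A,A')$. We say that the \emph{local-global QT principle} holds in dimension $g$ over $k$ if all pairs with $\delta(A,A')=1$ are quadratic twists.

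Two invariants of $k$ govern the principle. First, call three CM elliptic curves $E_1,E_2,E_3$ over $k$, with CM fields $M_1,M_2,M_3$, an \emph{exceptional triple} if $kM_1,kM_2,kM_3$ are the three quadratic subextensions of a biquadratic extension of $k$. Such a triple exists over $\Q(\sqrt{-6})$. None exists unless $k$ contains an imaginary quadratic field, because the product of the three discriminants must be a square in $k$.

Second, let $m(k)$ be the least odd dimension of an abelian variety over $k$ that is isogenous to its twist by a nontrivial quadratic character. This number is finite, and it equals $1$ unless $k$ contains the field
$$
k_0=\Q(\sqrt{-1},\sqrt{-2},\sqrt{-3},\sqrt{-7},\sqrt{-11},\sqrt{-19},\sqrt{-43},\sqrt{-67},\sqrt{-163}).
$$
For that field, $m(k_0)=3$ (see Proposition~\ref{prop:m}).

\begin{theorem}\label{thm:main}
The local-global QT principle holds in dimension $g$ over $k$ if and only if one of the following conditions is satisfied:
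\begin{enumerate}[i)]
\item $g\leq 2$;
\item $g=3$ and there is no exceptional triple over $k$;
\item $g$ is odd and $5\leq g\leq m(k)+2$.
\end{enumerate}
In particular, over a field with no imaginary quadratic subfield it holds exactly for $g\leq 3$, and over $k_0$ it holds exactly for $g\in\{1,2,3,5\}$.
\end{theorem}

Behind this is a description of all failures of the principle in odd dimension. We say that an abelian variety $B$ is \emph{even at $\p$} if $L_\p(B,z)=L_\p(B,-z)$.

\begin{theorem}\label{thm:odd}
Let $A$ have odd dimension. There exist a quadratic character $\varphi$ of $G_k$, possibly trivial, and a simple factor $S$ of $A$ of odd dimension with $S_\varphi\sim S$, such that the following are equivalent for every $A'$.
\begin{enumerate}[i)]
\item $\delta(A,A')=1$.
\item There are a quadratic character $\chi$ and abelian varieties $U,W$ over $k$, possibly zero, with
$$
A\sim S\times U\times W,\qquad A'_\chi\sim S\times U\times W_\varphi,
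$$
such that at almost every $\p$ with $\varphi(\p)=-1$ one of $U$, $W$ is even.
\end{enumerate}
In the situation of ii), $A$ and $A'$ are quadratic twists if and only if $U_\varphi\sim U$ or $W_\varphi\sim W$.
\end{theorem}

Our third result weakens the hypothesis $\delta(A,A')=1$ in every dimension. Put
$$
\beta_1=\frac14,\qquad \beta_g=\frac{1}{8\lfloor g^2/4\rfloor^2}\quad\text{for } g\geq 2.
$$

\begin{theorem}\label{thm:gap}
If $\delta(A,A')>1-\beta_g$, then $\delta(A,A')=1$. If $g=3$ or $g=2^n$ with $n\geq 0$, there is a pair over $\Q$ with $\delta(A,A')=1-\beta_g$.
\end{theorem}

We do not claim that $\beta_g$ is optimal for the other values of $g$. Call $(A,A')$ an \emph{exceptional pair} if, for some exceptional triple, $A\sim E_1\times E_2\times E_3$ and $A'$ is a quadratic twist of $E_1\times E_2\times E_{3,\varphi_1}$, where $\varphi_1$ is the character of $kM_1/k$.

\begin{corollary}\label{cor:low}
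Let $g=1$, $2$ or $3$, and suppose that $\delta(A,A')$ exceeds $3/4$, $7/8$ or $31/32$, respectively. Then exactly one of the following holds: $A$ and $A'$ are quadratic twists, or $g=3$ and $(A,A')$ is an exceptional pair. The three constants are optimal, even over $\Q$.
\end{corollary}

\begin{corollary}\label{cor:simple}
Let $g$ be odd. Suppose that $A$ has at most two simple factors up to isogeny, or that $A_\Qbar$ is isotypic. If $\delta(A,A')>1-\beta_g$, then $A$ and $A'$ are quadratic twists.
\end{corollary}

\subsection{Previous results}
For elliptic curves the principle goes back to Serre, Kings, Rajan \cite{Raj98} and Ramakrishnan; see \cite[\S1.2]{Fit24} for the history. Our starting point is the work of Fit\'e, who states the principle for $g\leq 3$ over every number field \cite[Thm.~1.1]{Fit24} and gives counterexamples in dimensions $4$ and $6$. Motivated by a theorem of Khare and Larsen \cite{KL20} on geometric isogenies, he asks in a footnote for a version that assumes only a large density of primes. Theorem~\ref{thm:gap} and Corollary~\ref{cor:low} answer that question.

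Exceptional pairs show that the case $g=3$ of \cite[Thm.~1.1]{Fit24} needs an amendment. In the arXiv version, to which our references point, they are overlooked at two places: the density $5/8$ computed in \S4.3, and the claim in \S5.2 that the fields attached to $\varphi,\psi,\varphi\psi$ cannot all be imaginary. Both steps presuppose that the three extensions $kM_i/k$ are independent, which is true over $\Q$ but not in general. Our proofs do not use the results of \cite{Fit24}. We do borrow its idea (\S4.1) of reading off a sign from a determinant of odd size.

Geometrically simple counterexamples were found by Ambrosi, Coppola and Fit\'e \cite{ACF25} in dimension $p-1$ for primes $p\equiv 13\pmod{24}$, and by Mauri \cite{Mau26} in dimension $4$. So Corollary~\ref{cor:simple} is false without the parity hypothesis. Related principles have been studied for polyquadratic twists \cite{FP22} and for twists of higher order \cite{CLL26}.

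The use of orthogonality of characters to bound densities is due to Serre (see \cite{Raj98}), as is the use of $2$-groups to attain such bounds. The problem is also close to Larsen's study of element-conjugate homomorphisms \cite{Lar94}. Our fourfolds realize an example of Weidner from that subject, in the form given in \cite[Example~2.1]{Yu18}.

\subsection{Outline of the article}
In \S\ref{sec:gen} we translate the problem into one about a compact group whose identity component is a torus. No classification of Sato--Tate groups is needed. In \S\ref{sec:gap} we prove the density bound by expanding power sums of eigenvalues in Fourier series on the components of this group. Theorem~\ref{thm:odd} is proved in \S\ref{sec:odd}. There, a parity argument shows that the local sign is well defined on a subgroup of index at most $2$, and the transfer to a Sylow $2$-subgroup shows that it is a character. Theorem~\ref{thm:main} and the corollaries are deduced in \S\ref{sec:proof}, using the examples of \S\ref{sec:ex}.

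\subsection{Notation and terminology}
We regard $\Qbar$ as a subfield of $\C$. Isogenies (written $\sim$), factors and simplicity are understood over $k$ unless we say otherwise, while ``CM'' refers to the base change to $\Qbar$. Quadratic characters may be trivial, and $\chi(\p)$ stands for $\chi(\Fr_\p)$. ``Almost all'' means outside a set of density $0$. We tacitly discard the finitely many primes that divide $\ell$ or ramify in the representations at hand. Eigenvalues are counted with multiplicity.

\section{Generalities}\label{sec:gen}

\subsection{Euler factors}\label{sec:euler}
By Faltings' theorem \cite{Fal83}, the Frobenius traces at almost all primes determine an abelian variety up to isogeny. In particular $B_\psi\sim B$ if and only if $B$ is even at almost all $\p$ with $\psi(\p)=-1$.

For an elliptic curve $E$ over $k$, let $\varphi_E$ be the character cutting out $kM/k$ if $E$ has CM by $M$, and let $\varphi_E=1$ otherwise. By results of Deuring and Serre \cite{Ser81}, for almost all $\p$ the curve $E$ is even at $\p$ if and only if $\varphi_E(\p)=-1$. Thus $E_\chi\sim E$ if and only if $\chi\in\{1,\varphi_E\}$.

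\begin{lemma}\label{lem:partial}
The varieties $U\times W$ and $U\times W_\psi$ are locally quadratic twists at $\p$ if and only if $\psi(\p)=1$ or one of $U$, $W$ is even at $\p$.
\end{lemma}

\begin{proof}
When $\psi(\p)=-1$, compare $L_\p(U,z)L_\p(W,-z)$ with $L_\p(U,z)L_\p(W,z)$ and with $L_\p(U,-z)L_\p(W,-z)$.
\end{proof}

\subsection{The Sato--Tate group of the product}
Fix polarizations of $A$ and $A'$, a prime $\ell$, and an embedding $\Qbar_\ell\to\C$. Put $V=V_\ell(A)\otimes\C$ and $V'=V_\ell(A')\otimes\C$. Let $\bG$ be the Zariski closure of the image of $G_k$ in $\GL(V)\times\GL(V')$. It consists of symplectic similitudes; let $\bG^1$ be the kernel of the multiplier. We use three known facts.
\begin{itemize}
\item $\bG$ is reductive, and the commutant of $\bG^0$ on $V$ is $\End(A_\Qbar)\otimes\C$ \cite{Fal83}.
\item $\bG$ contains the homotheties \cite{Bog80}.
\item $\bG^0$ is generated by the images of cocharacters whose weights on $V\oplus V'$ lie in $\{0,1\}$ \cite[Thms.~3.18 and 5.10]{Pin98}.
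\end{itemize}
If such a cocharacter $\mu$ is not scalar, then $\mu(z)$ has multiplier $z$. Hence $\bG^0$ is the semidirect product of $\bG^0\cap\bG^1$ and $\C^\times$, and $\bG^0\cap\bG^1$ is connected. Let $G$ be a maximal compact subgroup of $\bG^1$. Then $G$, $\bG^1$ and $\bG$ have the same component group $\Gamma$, which is the Galois group of a finite extension $L/k$.

Choose a maximal torus $T$ of $G^0$ and a system of positive roots, and let $N\subseteq G$ be the subgroup preserving both. Then $N/T=\Gamma$, and every element of $G$ is $G^0$-conjugate to an element of $N$ \cite{Sie56}. Write $N_s$ for the fibre of $N$ over $s\in\Gamma$. The group $\Gamma$ acts on $X=X^*(T)\otimes\R$, and $\Gamma_\lambda$ denotes the stabilizer of $\lambda\in X$. An element of $N_s$ maps the weight space $V_\lambda$ onto $V_{s\lambda}$. The symplectic form makes $V_{-\lambda}$ dual to $V_\lambda$.

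\begin{lemma}\label{lem:weights}
A sum of an odd number of weights of $V\oplus V'$ is never zero. Moreover, all these weights have the same length for some inner product on $X$ invariant under $\Gamma$ and the Weyl group.
\end{lemma}

\begin{proof}
Let $\cH$ be the finite set of cocharacters of $T$ whose weights on $V\oplus V'$ are all $\pm1$. It is stable under the normalizer of $T$ in $G$. For each nonscalar $\mu$ as above, it contains a conjugate of $z\mapsto z^{-1}\mu(z^2)$. Pairing with an element of $\cH$ gives the first claim.

By Pink's theorem, no proper closed normal subgroup of $G^0$ contains the images of all $h\in\cH$. The span of $\cH$ is stable under the Weyl group, so it is the direct sum of a rational central subspace and of the coroot spaces of some simple factors. It must therefore be all of $X_*(T)\otimes\R$. The inner product $\sum_{h\in\cH}\langle\lambda,h\rangle\langle\lambda',h\rangle$ has the required properties.
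\end{proof}

\subsection{Signs}
We say that $\epsilon\in\{\pm1\}$ is a \emph{sign} of $s\in\Gamma$ if, for every $x\in N_s$, the eigenvalues of $x$ on $V'$ are $\epsilon$ times its eigenvalues on $V$. An element may have no sign, or two. We call it \emph{good} if it has at least one. Let $\beta$ be the proportion of elements of $\Gamma$ that are not good.

\begin{lemma}\label{lem:density}
For almost all $\p$, we have $L_\p(A',z)=L_\p(A,\epsilon z)$ if and only if $\epsilon$ is a sign of $\Fr_\p\in\Gamma$. In particular $\delta(A,A')$ exists and equals $1-\beta$.
\end{lemma}

\begin{proof}
The equation $\det(1-zx\mid V')=\det(1-\epsilon zx\mid V)$ defines a closed subvariety of $\bG$, stable under conjugation and under homotheties. As $G$ is Zariski dense in $\bG^1$, this subvariety contains the component indexed by $s$ exactly when $\epsilon$ is a sign of $s$. It meets the other components in smaller dimension. The primes whose Frobenius lies in those intersections have density $0$ by \cite[Thms.~8 and 10]{Ser81}.
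\end{proof}

For $s\in\Gamma$, let $\pi_s\colon X\to X$ be the average over the powers of $s$, that is, the orthogonal projection onto the vectors fixed by $s$. For $\nu\in X$ put
$$
V^{s,\nu}=\bigoplus_{\pi_s(\lambda)=\nu}V_\lambda,
$$
and define $V'^{s,\nu}$ likewise. These spaces are stable under $N_s$.

Let $x\in N_s$, $t\in T$ and $j\geq1$. On $V_\lambda$ we have $(xt)^j=t^{\lambda+s\lambda+\dots+s^{j-1}\lambda}x^j$, and only the weights fixed by $s^j$ contribute to the trace. Therefore
\begin{equation}\label{eq:fourier}
\Tr((xt)^j\mid V)=\sum_\nu \Tr(x^j\mid V^{s,\nu})\,t^{j\nu}.
\end{equation}
The coefficient indexed by $\nu$ is zero unless $\nu=\pi_s(\lambda)$ for a weight $\lambda$ fixed by $s^j$. In that case $j\nu$ is a sum of $j$ weights. By Lemma~\ref{lem:weights}, there is no constant term when $j$ is odd.

\begin{lemma}\label{lem:local}
Let $s\in\Gamma$ and $x\in N_s$.
\begin{enumerate}[i)]
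\item If $\epsilon$ is a sign of $s$, then for each $\nu$ the eigenvalues of $x$ on $V'^{s,\nu}$ are $\epsilon$ times those on $V^{s,\nu}$.
\item If $s$ fixes a weight $\lambda$ of $V\oplus V'$, then $V^{s,\lambda}=V_\lambda$ and $V'^{s,\lambda}=V'_\lambda$.
\item If $\beta<1/(2g)$, then $V$ and $V'$ are isomorphic as representations of $T$, and hence of $G^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing coefficients in \eqref{eq:fourier} gives $\Tr(x^j\mid V'^{s,\nu})=\epsilon^j\Tr(x^j\mid V^{s,\nu})$ for all $j\geq 1$, whence i). Part ii) holds because all weights have the same length and $\pi_s$ shortens every vector that it does not fix. For iii), the stabilizer of a weight $\lambda$ of $V$ or $V'$ has index at most $2g$, so it contains a good element. By i) and ii), $\dim V_\lambda=\dim V'_\lambda$.
\end{proof}

\section{The density gap}\label{sec:gap}

In this section we assume that $\beta<\beta_g$ and prove that $\beta=0$, which is the first assertion of Theorem~\ref{thm:gap}. By Lemma~\ref{lem:local}, $V$ and $V'$ have the same weights with the same multiplicities.

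A virtual character $F$ of $N$ is the sum of the virtual characters $F_0$ and $F_*$ afforded by the zero weight space and by the sum of the other weight spaces. The value $F_0(x)$ is the constant term of the trigonometric polynomial $t\mapsto F(xt)$.

\begin{lemma}\label{lem:orth}
Let $F$ be a virtual character of $N$ that vanishes on $T$ and on $N_s$ for all good $s$. Let $f$ be one of $F$, $F_0$, $F_*$. If $f\neq0$ and the mean of $|f|^2$ on every fibre $N_s$ is at most $C$, then $\beta\geq 2/C$.
\end{lemma}

\begin{proof}
The function $f$ also vanishes on $T$ and on the good fibres. Being nonzero of degree $0$, it involves at least two irreducible characters. Thus $2\leq\int_N|f|^2\leq\beta C$.
\end{proof}

\subsection{Elliptic curves and abelian surfaces}

\begin{proposition}\label{prop:surfaces}
If $g\leq2$ and $\beta<\beta_g$, then $A$ and $A'$ are quadratic twists.
\end{proposition}

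\begin{proof}
Here $\beta_g=1/(4g)$ and $\USp(2g)/\{\pm1\}\simeq\SO(2g+1)$. Let $Y$ and $Y'$ be the resulting orthogonal representations of $N$. Thus $Y=\operatorname{Sym}^2V$ if $g=1$, and $Y\oplus\mathbf 1=\wedge^2V$ if $g=2$. The weights of $Y$ have the form $0,\pm2\lambda$ or $0,\pm\lambda\pm\lambda'$ with $\lambda,\lambda'\neq 0$. So $Y$ has at most $2g$ nonzero weights, each of multiplicity one.

The characters of $Y$ and $Y'$ agree on the good fibres. For a nonzero weight $\nu$, the line $\Hom(Y_\nu,Y'_\nu)$ affords a character of $\Gamma_\nu$. Comparing Fourier coefficients shows that this character is trivial on good elements. If it were nontrivial, we would get $\beta\geq 1/(2[\Gamma:\Gamma_\nu])\geq1/(4g)$. Hence it is trivial. Inducing from the stabilizers, we see that $Y/Y_0\simeq Y'/Y'_0$.

It follows that the orthogonal representations $Y_0$ and $Y'_0$ have the same determinant. If their dimension is $1$, they are isomorphic. Otherwise $g=2$ and their dimension is $3$. Their traces then differ by at most $4$, and they are isomorphic by Lemma~\ref{lem:orth}, since $\beta<2/16$.

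The two maps $N\to\SO(2g+1)$ are therefore conjugate in $\mathrm O(2g+1)=\{\pm1\}\times\SO(2g+1)$, hence in $\SO(2g+1)$. So $V'\simeq\chi\otimes V$ for a continuous character $\chi\colon N\to\{\pm1\}$, which factors through $\Gamma$. By Lemma~\ref{lem:density}, $A'\sim A_\chi$.
\end{proof}

\subsection{Even power sums}
Assume now that $g\geq3$. The functions $p_j(x)=\Tr(x^j\mid V)$ and $p'_j(x)=\Tr(x^j\mid V')$ are real-valued virtual characters of $N$.

\begin{lemma}\label{lem:even}
We have $p_j=p'_j$ for every even $j$.
\end{lemma}

\begin{proof}
It suffices to show that $F=p_2-p'_2$ is zero. Lemma~\ref{lem:orth} applies to $F$, and $|F|\leq4g$. If $g\geq4$, then $2/(4g)^2\geq\beta_g$ and we are done.

Let $g=3$, so that $\beta<2/64$. For $x\in N_s$, use \eqref{eq:fourier} to write $F(xt)=\sum_\nu c_\nu t^{2\nu}$. By Lemma~\ref{lem:orth}, applied to $F_0$ and $F_*$, it is enough to prove
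$$
|c_0|\leq8\qquad\text{and}\qquad\sum_{\nu\neq0}|c_\nu|^2\leq 64.
$$

Only the pairs $\pm\lambda$ with $s\lambda=-\lambda$ contribute to $c_0$. For such a pair, $x$ acts symplectically on $V_\lambda\oplus V_{-\lambda}$ and exchanges the summands. Its characteristic polynomial there is $Q(z^2)$, with $Q$ palindromic of degree $r=\dim V_\lambda$. If $r$ is odd, then $Q(-1)=0$, so $\pm\sqrt{-1}$ occur as eigenvalues for both $V$ and $V'$. The contribution of the pair is therefore $0$ if $r=1$, and at most $8$ in absolute value if $r=2$ or $3$. At most one pair has $r\geq 2$, so $|c_0|\leq8$.

For $\nu\neq0$ we have $|c_\nu|\leq2\dim V^{s,\nu}$, and $\dim V^{s,\nu}=\dim V^{s,-\nu}$. If all these dimensions are at most $2$, the sum is at most $2(16+4)=40$. Otherwise $V=V^{s,\nu}\oplus V^{s,-\nu}$, with both summands of dimension $3$. If $s$ fixes no weight, it permutes the weights of each summand in a $3$-cycle, and $c_{\pm\nu}=0$.

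In the remaining case, Lemma~\ref{lem:local} gives $V=V_\lambda\oplus V_{-\lambda}$. The character $(\det V'_\lambda/\det V_\lambda)^2$ of $\Gamma_\lambda$ is trivial on good elements. It is then trivial, because $[\Gamma:\Gamma_\lambda]\leq 2$ and $\beta<1/4$. Thus $c_\lambda$ is the difference of the traces of two unitary $3\times3$ matrices with equal determinants, which we may rescale to lie in $\SU(3)$. An element of $\SU(3)$ with eigenvalues $\alpha_1,\alpha_2,\alpha_3$ satisfies
$$
3+2\operatorname{Re}(\alpha_1+\alpha_2+\alpha_3)=|1+\alpha_1+\alpha_1\alpha_2|^2\geq0.
$$
The same holds for its multiples by cube roots of unity, so its trace lies in a fixed equilateral triangle of side $3\sqrt3$. Hence $|c_\lambda|^2+|c_{-\lambda}|^2\leq54$.
\end{proof}

\subsection{Odd power sums}
For a trigonometric polynomial $u=\sum\hat u(\kappa)t^\kappa$ on $T$, put $\|u\|=\sum|\hat u(\kappa)|$.

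\begin{lemma}\label{lem:trig}
Let $u,w$ be nonzero real-valued trigonometric polynomials without constant term. Then $uw$ is not constant, and
$$
\sum_{\nu\neq0}|\widehat{uw}(\nu)|^2\leq\tfrac14\|u\|^2\|w\|^2.
$$
\end{lemma}

\begin{proof}
Trigonometric polynomials form a domain whose units are the monomials, and $u$ is not a monomial. This gives the first claim. For $\kappa,\kappa'\neq0$, the four pairs $(\pm\kappa,\pm\kappa')$ give the same value of $|\hat u(\kappa)\hat w(\kappa')|$, and at most one of them has a given sum $\nu\neq0$. Hence $|\widehat{uw}(\nu)|\leq\|u\|\|w\|/4$. Combine this with $\|uw\|\leq\|u\|\|w\|$.
\end{proof}

\begin{proposition}\label{prop:gap}
If $g\geq3$ and $\beta<\beta_g$, then $\beta=0$.
\end{proposition}

\begin{proof}
For odd $j$, put $u_j=(p_j+p'_j)/2$ and $w_j=(p_j-p'_j)/2$. Fix $x\in N_s$, and view functions on $N_s=xT$ as functions on $T$. By Lemma~\ref{lem:even} and \eqref{eq:fourier}, $x^2$ has the same eigenvalues on $V^{s,\nu}$ and $V'^{s,\nu}$. Let $I_\nu$ be the largest multiset of eigenvalues of $x$ common to these two spaces. The remaining eigenvalues form a multiset $J_\nu$ on the first space and $-J_\nu$ on the second. By duality,
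$$
\sum_{\nu\neq0}|I_\nu|=2b,\qquad \sum_{\nu\neq0}|J_\nu|=2c
$$
for integers $b,c$ with $b+c\leq g$. By \eqref{eq:fourier}, the restrictions of $u_j$ and $w_j$ to $N_s$ have no constant term and satisfy $\|u_j\|\leq2b$ and $\|w_j\|\leq2c$.

Let $F$ be a virtual character as in Lemma~\ref{lem:orth}. Suppose that its restriction to each fibre is of the form $2u_iw_j$, with odd $i,j$ that may depend on the fibre. We claim that $F=0$. If not, Lemma~\ref{lem:trig} shows that $F_*\neq0$ and that the mean of $|F_*|^2$ on each fibre is at most $16b^2c^2\leq16\lfloor g^2/4\rfloor^2$. Then $\beta\geq\beta_g$, a contradiction.

Since $p_2=p'_2$, the character of $\wedge^2V-\wedge^2V'$ is $2u_1w_1$. By the claim it is zero. Evaluating at $j$-th powers gives $u_jw_j=0$ for all odd $j$. Next, for odd $i$ and $j$, consider
$$
p_ip_j-p'_ip'_j=2u_iw_j+2u_jw_i.
$$
This virtual character vanishes on $T$ and on the good fibres. On any fibre one of $u_i,w_i$ is identically zero, so one of the two summands is zero. The claim applies again, and gives $u_iw_j=0$ for all odd $i,j$.

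On each fibre, therefore, either all the $w_j$ vanish or all the $u_j$ do. Together with Lemma~\ref{lem:even}, this gives $p'_j=\epsilon^jp_j$ for all $j$, with $\epsilon=\pm1$ depending only on the fibre. Every element of $\Gamma$ is thus good.
\end{proof}

\section{Abelian varieties of odd dimension}\label{sec:odd}

In this section $g$ is odd. The center $Z$ of $\End(A_\Qbar)\otimes\Q$ is a product of fields $M$, one for each isotypic component $A^{(M)}$ of $A_\Qbar$. Each $M$ is totally real or CM. Put
$$
\Omega=\Hom(Z,\Qbar)=\bigsqcup_M\Omega_M,\qquad \Omega_M=\Hom(M,\Qbar).
$$
By Faltings' theorem, the eigenspaces $V_\tau$ of $Z$, for $\tau\in\Omega$, are the isotypic components of $V$ under $G^0$. For $\tau\in\Omega_M$, the dimension $n_\tau$ of $V_\tau$ is $2\dim A^{(M)}/[M:\Q]$. The symplectic form makes $V_{\bar\tau}$ dual to $V_\tau$. In particular $n_\tau$ is even for real $\tau$.

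There are two commuting actions on $\Omega$. The group $G_\Q$ acts by $\tau\mapsto\sigma\circ\tau$. The group $\Gamma$ acts on $Z$ through the Galois action on endomorphisms, and so on $\Omega$ by $s\tau=\tau\circ s^{-1}$. Elements of $N_s$ map $V_\tau$ onto $V_{s\tau}$.

\subsection{Totally real centers}

\begin{proposition}\label{prop:real}
Suppose that the components $A^{(M)}$ with $M$ totally real have odd total dimension. If $\beta=0$, then $A$ and $A'$ are quadratic twists.
\end{proposition}

\begin{proof}
Let $y$ be the sum of the positive coroots, which is fixed by $\Gamma$. A superscript $+$ will denote the sum of the weight spaces with $\langle\lambda,y\rangle>0$. We claim that $\dim V^+$ is odd.

The longest element of the Weyl group sends $y$ to $-y$. Hence $\dim V_\tau^+=\dim V_{\bar\tau}^+$, and the nonreal $\tau$ contribute an even number. For real $\tau$, the space $V_\tau$ is a multiple of a self-dual irreducible representation $R$. If $R$ is symplectic, then $\langle\lambda,y\rangle$ is odd for all its weights \cite[Ch.~VIII, \S7.5]{Bou75}, so $\dim V_\tau^+=n_\tau/2$. If $R$ is orthogonal, its multiplicity is even because $V_\tau$ is symplectic, and its dimension is even because it has no zero weight. Then $\dim V_\tau^+$ and $n_\tau/2$ are both even. The claim follows.

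For each $s$, the space $V^+$ is a sum of spaces $V^{s,\nu}$. By Lemma~\ref{lem:local}, the character $\chi=\det V'^+/\det V^+$ of $N$ takes the value $\epsilon$ on $N_s$ whenever $\epsilon$ is a sign of $s$. So $\chi$ is a quadratic character of $\Gamma$, and $A'\sim A_\chi$.
\end{proof}

In this case Theorem~\ref{thm:odd} holds with $\varphi=1$ and any simple factor $S$ of odd dimension. We exclude this case for the rest of the section.

\subsection{The character $\varphi$}
There is now an odd number of CM factors $M$ of $Z$ for which $\dim A^{(M)}$ is odd. They are the factors with $[M:\Q]\equiv2\pmod4$ and $n_\tau$ odd for $\tau\in\Omega_M$. To each of them attach the signature of the action of $G_\Q$ on $\Omega_M$. Some character $\varphi$ of $G_\Q$ is attached to an odd number of them. Fix one, and let $\cM$ be the set of these factors. The set $\cM$ has odd cardinality and is permuted by $\Gamma$. The choice of $\varphi$ does not involve $A'$. Its restriction to $G_k$ will be the character of Theorem~\ref{thm:odd}.

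We shall use the following formula. Let $\sigma$ be a permutation of a finite set that commutes with an involution without fixed points, and let $\Phi$ be a set of representatives for the orbits of the involution. Then
\begin{equation}\label{eq:sgn}
\sgn(\sigma)=(-1)^{|\sigma(\Phi)\setminus\Phi|}.
\end{equation}
Indeed, after composing $\sigma$ with $|\sigma(\Phi)\setminus\Phi|$ transpositions we obtain a permutation that acts in the same way on $\Phi$ and on its complement.

\begin{lemma}\label{lem:phi}
Let $s\in G_k$ stabilize $M\in\cM$. Then some odd power of $s$ acts on $M$ as the identity if $\varphi(s)=1$, and as complex conjugation if $\varphi(s)=-1$. In particular $\varphi|_{G_k}$ factors through $\Gamma$.
\end{lemma}

\begin{proof}
Complex conjugation is central in $\Aut(M)$, whose order is not divisible by $4$. Replacing $s$ by an odd power, we may assume that it acts on $M$ as the identity or as complex conjugation.

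Let $r_\tau$ be the multiplicity of $\tau$ in the Lie algebra of $A_\Qbar$. For $\tau\in\Omega_M$, the sum $r_\tau+r_{\bar\tau}=n_\tau$ is odd. So $\Phi=\{\tau\in\Omega_M: r_\tau>r_{\bar\tau}\}$ contains one element of each conjugate pair, and $|\Phi|$ is odd. The semilinear action of $s$ on the Lie algebra gives $r_{s\circ\tau\circ s^{-1}}=r_\tau$. Thus $s\circ\Phi=\Phi$ in the first case and $s\circ\Phi=\overline\Phi$ in the second. By \eqref{eq:sgn}, $\varphi(s)$ is $1$ in the first case and $-1$ in the second.
\end{proof}

The sum of the $A^{(M)}$ for $M\in\cM$ descends to an abelian subvariety $A^{\cM}$ of $A$, of odd dimension.

\begin{lemma}\label{lem:S}
Every simple factor $B$ of $A^{\cM}$ satisfies $B_\varphi\sim B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:phi}, an element of $G_k$ on which $\varphi$ is $-1$ fixes no $\tau\in\Omega_M$ with $M\in\cM$. It therefore permutes the $G^0$-isotypic components of $V_\ell(B)\otimes\C$ without fixing any, and has trace zero.
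\end{proof}

We take for $S$ a simple factor of $A^{\cM}$ of odd dimension.

\subsection{A parity argument}
Let $d_\tau\in X$ be the sum of the weights of $V_\tau$, counted with multiplicity.

\begin{lemma}\label{lem:rational}
If $\sum_\tau m_\tau d_\tau=0$ with $m_\tau\in\Q$, then $\sum_\tau m_\tau d_{\sigma\circ\tau}=0$ for all $\sigma\in G_\Q$.
\end{lemma}

\begin{proof}
We may assume that $m_\tau\in\Z$. The relation says that the character $\prod_\tau(\det V_\tau)^{2m_\tau}$ of $\bG^0$ is the multiplier raised to the power $\sum m_\tau n_\tau$. This can be tested on the Frobenius elements of $G_L$, which are Zariski dense in $\bG^0$. The representations attached to $A^{(M)}$ over $L$ are $M$-rational \cite[Thm.~2.1.2]{Rib76}. So for each prime $\mathfrak P$ of $L$ there is $a_{\mathfrak P}\in Z$ with $\det(\Fr_{\mathfrak P}\mid V_\tau)=\tau(a_{\mathfrak P})$ for all $\tau$. The relation is thus equivalent to the equalities
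$$
\prod_\tau\tau(a_{\mathfrak P})^{2m_\tau}=\Nm(\mathfrak P)^{\sum m_\tau n_\tau}.
$$
Apply $\sigma$ to them, and note that $n_{\sigma\circ\tau}=n_\tau$.
\end{proof}

\begin{proposition}\label{prop:parity}
If $s\in\Gamma$ and $\varphi(s)=1$, then some $V^{s,\nu}$ has odd dimension.
\end{proposition}

\begin{proof}
Suppose that they all have even dimension. Put $f(\tau)=\pi_s(d_\tau)/n_\tau$. The average over the Weyl group of any weight $\lambda$ of $V_\tau$ is $d_\tau/n_\tau$, and this averaging commutes with $\pi_s$. Hence $\pi_s(\lambda)$ determines $f(\tau)$. For each $\xi\in X$, the space $\bigoplus_{f(\tau)=\xi}V_\tau$ is therefore a sum of spaces $V^{s,\nu}$, and has even dimension.

Let $\Omega(s)$ be the set of $\tau$ such that $n_\tau$ is odd and the orbit of $\tau$ under $s$ has odd length. Since $f(\tau)$ and $n_\tau$ are constant on orbits of $s$, \emph{every fibre of $f|_{\Omega(s)}$ has even cardinality}.

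The set $\Omega(s)$ is stable under $G_\Q$. An equality $f(\tau)=f(\tau')$ is a rational linear relation among the $d_\tau$. By Lemma~\ref{lem:rational}, the action of $G_\Q$ thus descends to $f(\Omega(s))$. For $\tau\in\Omega(s)$, the vector $f(\tau)$ is a positive multiple of a sum of an odd number of weights, so it is nonzero. As $f(\bar\tau)=-f(\tau)$, complex conjugation has no fixed points on $f(\Omega(s))$. It commutes with $G_\Q$ there, because it does so on $\Omega$.

Call a $G_\Q$-orbit \emph{special} if its cardinality is $2$ modulo $4$ and its signature is $\varphi$. Let $O$ be an orbit in $\Omega(s)$, and let $e$ be the size of the fibres of $O\to f(O)$. Then $|O|=e|f(O)|$, with $|f(O)|$ even. Applying \eqref{eq:sgn} to a set of representatives in $f(O)$ and to its preimage, we see that the signature of $O$ is the $e$-th power of that of $f(O)$. So $O$ is special if and only if $f(O)$ is special and $e$ is odd. Since the fibres of $f|_{\Omega(s)}$ are even, each orbit in $f(\Omega(s))$ lies below an even number of orbits with $e$ odd. Hence $\Omega(s)$ contains an even number of special orbits.

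On the other hand, its special orbits are the sets $\Omega_M$ such that $M\in\cM$ and an odd power of $s$ acts trivially on $M$. As $\varphi(s)=1$, Lemma~\ref{lem:phi} shows that these $M$ are the elements of $\cM$ whose orbit under $s$ has odd length. Their number has the parity of $|\cM|$, which is odd. This is a contradiction.
\end{proof}

\subsection{The transfer}

\begin{proposition}\label{prop:transfer}
Suppose that $\beta=0$. Then every $s$ in $\Gamma_\varphi=\ker(\varphi\colon\Gamma\to\{\pm1\})$ has a unique sign $\epsilon(s)$, and $\epsilon$ is the restriction of a quadratic character of $\Gamma$.
\end{proposition}

\begin{proof}
Let $s\in\Gamma_\varphi$ and $x\in N_s$, and choose $V^{s,\nu}$ of odd dimension. By Lemma~\ref{lem:local}, any sign of $s$ equals
$$
\det(x\mid V'^{s,\nu})/\det(x\mid V^{s,\nu}).
$$
So the sign is unique, and $\epsilon$ is invariant under conjugation by $\Gamma$. Since $\pi_s=\pi_s\circ\pi_{s^j}$, the space $V^{s,\nu}$ is a sum of spaces $V^{s^j,\nu'}$. The same quotient of determinants, taken for $x^j$, is therefore $\epsilon(s^j)$. Thus
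\begin{equation}\label{eq:powers}
\epsilon(s^j)=\epsilon(s)^j.
\end{equation}

Let $P$ be a Sylow $2$-subgroup of $\Gamma$, and put $P_0=P\cap\Gamma_\varphi$. As $|\cM|$ is odd, $P$ stabilizes some $M\in\cM$. Fix $\tau\in\Omega_M$. By Lemma~\ref{lem:phi}, the elements of $P_0$ fix $\tau$, and the other elements of $P$ exchange $\tau$ and $\bar\tau$. Write $V_\tau=R\otimes D$, where $R$ is an irreducible representation of $G^0$ and $D$ is the multiplicity space. Let $V'_\tau=R\otimes D'$ be the $R$-isotypic component of $V'$. We have $\dim D=\dim D'$ by Lemma~\ref{lem:local}.

Let $\lambda$ be the highest weight of $R$. A weight of an irreducible representation that is as long as the highest weight is conjugate to it under the Weyl group. By Lemma~\ref{lem:weights}, $\lambda$ therefore occurs in no other isotypic component. So $V_\lambda=R_\lambda\otimes D$ and $V'_\lambda=R_\lambda\otimes D'$.

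Let $s\in P_0$ and $x\in N_s$. By Schur's lemma, $x$ acts on $V_\tau$ and $V'_\tau$ as $a\otimes b$ and $a\otimes b'$, with the same $a\in\GL(R)$. Since $x$ preserves the positive roots, $s$ fixes $\lambda$ and $a$ preserves the line $R_\lambda$. By Lemma~\ref{lem:local}, the eigenvalues of $b'$ are $\epsilon(s)$ times those of $b$. As $n_\tau$ is odd, we obtain
\begin{equation}\label{eq:det}
\epsilon(s)=\det(x\mid V'_\tau)/\det(x\mid V_\tau).
\end{equation}
In particular, $\epsilon$ is a character on $P_0$.

Now let $s\in P\setminus P_0$ and $x\in N_s$. Then $x$ exchanges $V_\tau$ and $V_{\bar\tau}$, and has determinant $1$ on their sum, which is symplectic. Hence $\det(x^2\mid V_\tau)=(-1)^{n_\tau}$. The same holds for $V'_\tau$, so $\epsilon(s^2)=1$ by \eqref{eq:det}. Since $\epsilon$ is invariant under conjugation by $s$, it follows that $\epsilon|_{P_0}$ extends to a character $\chi_P\colon P\to\{\pm1\}$. If $P=P_0$, take $\chi_P=\epsilon|_P$.

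Let $\chi$ be the composite of the transfer $\Gamma\to P^{\mathrm{ab}}$ with $\chi_P$. The transfer of $s$ is a product of elements $\gamma_i^{-1}s^{l_i}\gamma_i$ of $P$, where $\sum l_i=[\Gamma:P]$ is odd. If $s\in\Gamma_\varphi$, these elements lie in $P_0$, and \eqref{eq:powers} gives $\chi(s)=\prod_i\epsilon(s)^{l_i}=\epsilon(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The variety $S$ is even at the primes with $\varphi(\p)=-1$. So ii) implies i), by Lemma~\ref{lem:partial} applied to $S\times U$ and $W$.

Assume i). Let $\chi$ be the character given by Proposition~\ref{prop:transfer}, and put $B=A'_\chi$. Then $L_\p(B,z)=L_\p(A,z)$ for almost all $\p$ with $\varphi(\p)=1$. Comparing traces gives $A\times A_\varphi\sim B\times B_\varphi$. Write $A\sim C\times W$ and $B\sim C\times W'$ with $\Hom(W,W')=0$. Then $W\times W_\varphi\sim W'\times W'_\varphi$, so $W'$ is a factor of $W_\varphi$. Their dimensions agree, so $W'\sim W_\varphi$. If $S$ were a factor of $W$, it would also be one of $W'$. Hence $C\sim S\times U$ for some $U$, and Lemma~\ref{lem:partial} gives ii).

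Finally, take any decomposition as in ii). If $W_\varphi\sim W$ then $A'_\chi\sim A$, and if $U_\varphi\sim U$ then $A'_\chi\sim A_\varphi$. Conversely, suppose that $A'_\chi\sim A_\eta$ with $\eta$ quadratic. For almost all $\p$ with $\varphi(\p)=1$, both $\chi(\p)$ and $\chi\eta(\p)$ are signs of $\Fr_\p$, so $\eta(\p)=1$. Thus $\eta=1$ or $\eta=\varphi$. Cancelling common factors gives $W_\varphi\sim W$ or $U_\varphi\sim U$, respectively.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For $g\leq2$ the principle holds by Proposition~\ref{prop:surfaces}. Propositions~\ref{prop:biquad} and~\ref{prop:four} below show that it fails in every case not listed in Theorem~\ref{thm:main}. It remains to consider a counterexample $(A,A')$ of odd dimension $g\geq3$. Take $\varphi,S,U,W$ as in Theorem~\ref{thm:odd}. Then $U_\varphi\not\sim U$ and $W_\varphi\not\sim W$. In particular $\varphi$ is nontrivial on $G_k$, the varieties $U$ and $W$ are nonzero, and $\dim S\geq m(k)$.

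\subsection{Abelian threefolds}\label{sec:three}
Suppose that $U$ and $W$ are elliptic curves. By \S\ref{sec:euler} and the Chebotarev density theorem, the evenness condition says that $\ker\varphi_U\cap\ker\varphi_W\subseteq\ker\varphi$. So $\varphi$ lies in the group generated by $\varphi_U$ and $\varphi_W$. It differs from $1$, $\varphi_U$ and $\varphi_W$. Hence $\varphi=\varphi_U\varphi_W$, and these three characters are distinct and nontrivial.

If $g=3$, then $S$, $U$ and $W$ are all elliptic curves, and $\varphi=\varphi_S$. Thus $(S,U,W)$ is an exceptional triple and $(A,A')$ is an exceptional pair. This proves Theorem~\ref{thm:main} for $g=3$. Together with Propositions~\ref{prop:surfaces}, \ref{prop:gap}, \ref{prop:biquad} and~\ref{prop:sharp}, it also proves Corollary~\ref{cor:low}.

\subsection{Higher dimensions}
Let $g\geq5$. The number $\dim U+\dim W$ is even. If it is at least $4$, then $g\geq m(k)+4$. If it is $2$, then $\varphi_U\neq1$ by \S\ref{sec:three}, so $m(k)=1$ and again $g\geq m(k)+4$. This proves the equivalence in Theorem~\ref{thm:main}. Its last sentence follows from Proposition~\ref{prop:m}, since an exceptional triple forces $m(k)=1$.

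\begin{proof}[Proof of Corollary~\ref{cor:simple}]
By \S\ref{sec:gap} we have $\delta(A,A')=1$. Suppose that $A$ and $A'$ are not quadratic twists, and keep the notation above. If $A_\Qbar$ is isotypic, then $A=A^{\cM}$, and Lemma~\ref{lem:S} gives $W_\varphi\sim W$, a contradiction.

Suppose that every simple factor of $A$ is isogenous to $S$ or to one other variety $B$. Then $B_\varphi\not\sim B$, and $B$ occurs in both $U$ and $W$. At almost every $\p$ with $\varphi(\p)=-1$, a positive power of $B$ is even, and hence so is $B$. This gives $B_\varphi\sim B$, again a contradiction.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Biquadratic extensions}

\begin{proposition}\label{prop:biquad}
Every exceptional pair violates the local-global QT principle. Over any $k$, the principle fails in all even dimensions $g\geq6$ and all odd dimensions $g\geq m(k)+4$.
\end{proposition}

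\begin{proof}
Let $\varphi_1,\varphi_2,\varphi_3$ be the nontrivial characters of a biquadratic extension of $k$. Let $B_1,B_2,B_3$ be abelian varieties over $k$, no two of which have a common factor over $\Qbar$. Assume that
\begin{itemize}
\item $B_{1,\varphi_1}\sim B_1$ and $B_{1,\varphi_2}\not\sim B_1$;
\item for $i=2,3$, we have $B_{i,\chi}\sim B_i$ if and only if $\chi\in\{1,\varphi_i\}$.
\end{itemize}
Put $A=B_1\times B_2\times B_3$ and $A'=B_1\times B_2\times B_{3,\varphi_1}$. Suppose that $\varphi_1(\p)=-1$. Then either $\varphi_3(\p)=-1$ and $B_3$ is even at $\p$, or $\varphi_2(\p)=-1$ and $B_1\times B_2$ is even at $\p$. So $\delta(A,A')=1$ by Lemma~\ref{lem:partial}. If $A'\sim A_\chi$, the second factor gives $\chi\in\{1,\varphi_2\}$ and the third gives $\chi\in\{\varphi_1,\varphi_2\}$. Hence $\chi=\varphi_2$, which the first factor rules out.

An exceptional triple satisfies these assumptions, which proves the first claim. For the second, start from any nonzero $B_1$ with $B_{1,\varphi_1}\sim B_1$ for some $\varphi_1\neq1$. Choose $\varphi_2$ ramified at a prime of good reduction of $B_1$, so that $B_{1,\varphi_2}\not\sim B_1$. Choose elliptic curves $E,E'$ over $k$ without CM, geometrically isogenous neither to each other nor to a factor of $B_{1,\Qbar}$. For $r\geq1$, put
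$$
B_2=(E\times E_{\varphi_2})^r,\qquad B_3=E'\times E'_{\varphi_1\varphi_2}.
$$
We obtain a counterexample of dimension $\dim B_1+2r+2$. For $B_1$ we may take a variety of dimension $m(k)$, or the product of an elliptic curve with its twist by $\varphi_1$.
\end{proof}

For an explicit threefold, let $k=\Q(\sqrt{-6})$ and let $E_1,E_2,E_3$ be curves with $j$-invariants $1728$, $8000$ and $0$. Their CM fields are $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$ and $\Q(\sqrt{-3})$, so they form an exceptional triple. Taking $E_3\colon y^2=x^3+1$, one obtains $A'$ from $A=E_1\times E_2\times E_3$ by replacing $E_3$ with $y^2=x^3-1$.

\subsection{Abelian fourfolds}
For $d\in\Q^\times$, let $E(d)$ be the curve $y^2=x^3-dx$, and let $\alpha_d\colon G_{k(i)}\to\mu_4$ be the Kummer character of $d$. There are characters $\psi,\psi'$ of $G_{k(i)}$, with quotient of infinite order, such that for all $d$ the representation $V_\ell(E(d))\otimes\C$ of $G_{k(i)}$ is $\psi\alpha_d\oplus\psi'\alpha_d^{-1}$.

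\begin{proposition}\label{prop:four}
Let $a,b$ be distinct odd primes unramified in $k$. The fourfolds
$$
A=E(1)\times E(a)\times E(b)\times E(1/ab),\qquad A'=E(1)\times E(1/a)\times E(1/b)\times E(ab)
$$
violate the local-global QT principle over $k$.
\end{proposition}

\begin{proof}
At a prime inert in $k(i)/k$, all eight curves have trace zero, so the Euler factors agree. At any other prime, consider the multiset $\{1,u,v,w\}$ of values of the characters $1,\alpha_a,\alpha_b,\alpha_{ab}^{-1}$. Here $u,v,w\in\mu_4$ and $uvw=1$. If one of $u,v,w$ is $1$, the multiset is stable under inversion. Otherwise it is $\{1,-1,\zeta,\zeta\}$ with $\zeta=\pm i$, and inversion multiplies it by $-1$. Hence $\delta(A,A')=1$.

If $A'\sim A_\chi$, then the multisets of characters $\chi\cdot\{1,\alpha_a,\alpha_b,\alpha_{ab}^{-1}\}$ and $\{1,\alpha_a^{-1},\alpha_b^{-1},\alpha_{ab}\}$ of $G_{k(i)}$ coincide. By ramification, $\alpha_a$ and $\alpha_b$ generate a group isomorphic to $(\Z/4\Z)^2$. The only quadratic character in the second multiset is then $1$, so $\chi$ is trivial on $G_{k(i)}$. This is impossible, because $\alpha_a$ is not in the second multiset.
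\end{proof}

\subsection{The invariant $m(k)$}

\begin{proposition}\label{prop:m}
The number $m(k)$ is finite. It equals $1$ if $k\not\supseteq k_0$, and $m(k_0)=3$.
\end{proposition}

\begin{proof}
Let $M\not\subseteq k$ be an imaginary quadratic field of odd class number $h$. Such fields exist, since $\Q(\sqrt{-q})$ has odd class number for every prime $q\equiv3\pmod4$. There is an elliptic curve with CM by $M$ over a field of degree $h$. Its restriction of scalars to $\Q$ has dimension $h$ and is isogenous to its twist by the character of $M$. Hence $m(k)\leq h$. As $k_0$ is the compositum of the imaginary quadratic fields of class number $1$, the first two claims follow. Taking $M=\Q(\sqrt{-23})$ gives $m(k_0)\leq3$.

Suppose that $m(k_0)=1$. Then $k_0$ contains the $j$-invariant of a curve with CM by a field $M\not\subseteq k_0$. Write the discriminant of $M$ as a product $\Delta=\Delta_1\cdots\Delta_r$ of prime discriminants. The Hilbert class field $H$ of $M$ lies in $M(j)\subseteq k_0M$, so it is abelian over $\Q$. It is therefore the genus field $\Q(\sqrt{\Delta_1},\dots,\sqrt{\Delta_r})$, and $M$ has class number $2^{r-1}$. The field $\Q(j)$ is Galois over $\Q$ and has a real embedding, so it is the maximal real subfield of $M(j)$. Thus $H\cap\R\subseteq k_0$.

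We may assume that $\sqrt{\Delta_1}\notin k_0$. Then $\Delta_1=-q$ for a prime $q\equiv 3\pmod 4$ that is unramified in $k_0$. No other $\Delta_i$ is negative, for $\sqrt{\Delta_1\Delta_i}$ would lie in $k_0$. The only positive prime discriminant that is a square in $k_0$ is $8$. So either $\Delta=-q$ has class number $1$, or $\Delta=-8q$ has class number $2$. In the first case $M\subseteq k_0$ by \cite{Sta67}. In the second, $q\in\{3,11\}$ by \cite{Sta75}, so $q$ ramifies in $k_0$. Both are contradictions.
\end{proof}

\subsection{Extremal densities}
The following completes the proof of Theorem~\ref{thm:gap}.

\begin{proposition}\label{prop:sharp}
If $g=3$ or $g=2^n$ with $n\geq0$, then $\delta(A,A')=1-\beta_g$ for some pair over $\Q$.
\end{proposition}

\begin{proof}
For $g=1$, take $E(1)$ and $E(3)$. Up to a set of density $0$, they fail to be locally quadratic twists exactly at the primes that split in $\Q(i)$ and at which $\alpha_3$ takes the values $\pm i$. These primes have density $1/4$.

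Now let $a,b\geq0$, and let $E_1,E_2$ be CM elliptic curves over $\Q$ with distinct CM fields. Choose a nontrivial quadratic character $\psi$ and representations $\theta_1,\dots,\theta_{a+b}\colon G_\Q\to\GL_2(\Z)$ with dihedral image of order $8$. By Hilbert irreducibility, we can arrange that the fields they cut out and the two CM fields are linearly disjoint. Consider the twists
$$
U=E_1\otimes\theta_1\otimes\dots\otimes\theta_a,\qquad W=E_2\otimes\theta_{a+1}\otimes\dots\otimes\theta_{a+b}
$$
of $E_1^{2^a}$ and $E_2^{2^b}$. Two elements of the dihedral group are scalar, and each of the other six has opposite eigenvalues. So, for almost all $p$, the variety $U$ is not even at $p$ exactly when $\varphi_{E_1}(p)=1$ and $\theta_1,\dots,\theta_a$ are scalar at $\Fr_p$. This condition has density $1/(2\cdot4^a)$, and the same reasoning applies to $W$. By Lemma~\ref{lem:partial},
$$
1-\delta(U\times W,\,U\times W_\psi)=\frac12\cdot\frac1{2\cdot4^a}\cdot\frac1{2\cdot4^b}=\frac{1}{8\,(2^{a+b})^2}.
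$$
The dimension is $g=2^a+2^b$, and $2^{a+b}=\lfloor g^2/4\rfloor$ when $a=b$ or $(a,b)=(0,1)$.
\end{proof}

\end{document}
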